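\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=2cm,top=2.5cm,right=2cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exa}[teo]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\R^n}
\newcommand{\Rnn}{\R^{n\times n}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\e}{\varepsilon}
\newcommand{\weakc}{\rightharpoonup}
\renewcommand{\O}{\Omega}
\renewcommand{\a}{\alpha}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
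\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{$\Gamma$-convergence of fractional hyperelastic energies\\ beyond standard growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the limit as $s\nearrow 1$ of integral functionals of the Riesz fractional gradient $D^su$ under a complementary-value condition.
Their $\Gamma$-convergence is known for densities bounded above by a multiple of $|F|^p$.
We remove this bound and allow the density to blow up as $\det F\searrow 0$.
For polyconvex densities the limit is the classical energy in the whole range $p\geq n-1$, $p>1$, with the sharp coercivity exponent for the cofactor.
Without any convexity, and for every $p>1$, the limit is the relaxation of the classical energy.
The main tool is a recovery sequence that has the prescribed complementary values and whose fractional gradient coincides with $Du$ on a given compact subset of the domain.
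We also show that polyconvexity and coercivity alone do not imply $\Gamma$-convergence: it fails for incompressible materials, for locking materials, and for Lipschitz data.
\end{abstract}

\section{Introduction}

The Riesz fractional gradient of order $s\in(0,1)$,
\[
D^su(x)=c_{n,s}\int_{\Rn}\frac{u(x)-u(y)}{|x-y|^{n+s}}\otimes\frac{x-y}{|x-y|}\,dy,
\]
was brought into the calculus of variations by Shieh and Spector \cite{ShS15,ShS18}; see also \cite{CS,Sil}.
Its natural domain is the Bessel space $H^{s,p}$.
Using $D^su$ in place of the deformation gradient gives a nonlocal model of hyperelasticity in which, as in Ball's theory \cite{Ball77}, polyconvexity and coercivity yield minimizers \cite{BCM20}.
A basic test for this model is whether it reduces to classical elasticity as $s\nearrow1$.

Bellido, Cueto and Mora-Corral \cite{BCM} considered the functionals
\[
\I_s(u)=\int_{\Rn}W(x,u,D^su)\,dx,\qquad \I(u)=\int_{\Rn}W(x,u,Du)\,dx,
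\]
on maps equal to a datum $g$ outside a bounded open set $\O$.
They proved that $\I_s$ $\Gamma$-converges to $\I$ if $p>n$ and $W$ is polyconvex and lies, up to integrable terms, between two multiples of $|F|^p$.
The upper bound makes the constant family $u_s=u$ a recovery sequence.
It is the reason for their restriction $p>n$.
It also excludes, for every $p$, the physical requirement that $W\to\infty$ as $\det F\searrow0$.

Later work has relaxed the convexity assumption.
Kreisbeck and Sch\"onberger \cite{KS} introduced a translation between fractional and classical gradients, based on the Riesz potential and the fractional Laplacian, and characterized lower semicontinuity for fixed $s$.
Cueto, Kreisbeck and Sch\"onberger proved localization of quasiconvex functionals of finite-horizon gradients, as $s\nearrow1$ \cite{CKS23} and as the horizon vanishes \cite{CKS25}.
These results, like the $\Gamma$-convergence results for fixed $s$ in \cite{BCCMP}, assume standard $p$-growth.
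Densities with infinite values appear in the existence theory \cite{BCM20,BCM24} and in the linearization for a fixed kernel \cite{KMS}, but we know of no localization result that covers them.

In this paper we prove $\Gamma$-convergence without the $p$-growth bound.
For polyconvex $W$ the limit is $\I$ for all $p\geq n-1$, $p>1$, under the coercivity conditions of M\"uller, Qi and Yan \cite{MQY} when $p\leq n$.
If no convexity is assumed, the limit is the lower semicontinuous envelope of $\I$, for all $p>1$.
The growth bound is replaced by a bound near the values of $Dg$, together with one of several structural conditions.
The main one is Ball's multiplicative control of the stress \cite{Ball02}; it applies to domains with merely continuous boundary.
For a star-shaped domain, a linear datum and a homogeneous material, no structural condition on $W$ is needed.
As an example, for $n=3$ and $p=2$ we obtain the local limit of the Mooney--Rivlin energy
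\begin{equation}\label{eq:MR}
W(F)=a_1(|F|^2-3)+a_2(|\cof F|^2-3)+a_3((\det F)^2-1)-(2a_1+4a_2+2a_3)\log\det F ,
\end{equation}
where $a_1,a_2,a_3>0$ and $W(F)=\infty$ if $\det F\leq0$.

The difficulty is the recovery sequence.
For such a $W$, an arbitrarily small additive error in the gradient can make the energy infinite.
The function $(-\Delta)^{\frac{1-s}{2}}u$ of \cite{KS}, also used in the Lusin theorem of \cite{Doh}, has fractional gradient exactly $Du$.
However, it has the wrong complementary values, and cutting it off brings the error back.
We observe that this error depends on $u$ through a smoothing operator of small norm, so a fixed-point argument cancels it exactly on any compact subset of $\O$.
A composition of inner and outer variations then moves the irregular part of $u$ away from $\partial\O$.

It is natural to hope that polyconvexity and coercivity alone imply $\Gamma$-convergence.
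We disprove this.
For an incompressible material, no nonzero displacement of finite energy has a recovery sequence.
Convergence also fails for a convex and continuous locking energy with smooth data, and for \eqref{eq:MR} with a Lipschitz datum.
A last example, based on cavitation, shows that the cofactor exponent $\frac{n}{n-1}$ is optimal; it also corrects the range of exponents in \cite[Prop.\ 6.1]{BCM}.
We do not know whether the structural conditions can be dropped for smooth data and homogeneous densities that are finite on all matrices of positive determinant.

Section \ref{se:prelim} collects the estimates on fractional operators and states the assumptions.
Section \ref{se:exact} contains the exact localization of the fractional gradient (Theorem \ref{th:exact}).
Section \ref{se:boundary} treats the approximation near the boundary (Proposition \ref{pr:density}), and Section \ref{se:compact} the compactness (Proposition \ref{pr:compact}).
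In Section \ref{se:Gamma} we prove the $\Gamma$-convergence for polyconvex densities (Theorem \ref{th:poly}) and for general ones (Theorem \ref{th:relax}).
The counterexamples are in Section \ref{se:examples}.

\section{Preliminaries}\label{se:prelim}

Throughout, $n\geq2$ and $1<p<\infty$.
The sets $\O$ and $U$ are bounded and open, with $\overline\O\subset U$, and $g\in W^{1,p}(\Rn,\Rn)$.
We put $p^*=\frac{np}{n-p}$ if $p<n$, and $p^*=\infty$ otherwise.
We write $\|\cdot\|_m$ for the norm of $L^m(\Rn)$ and $\sigma$ for the area of the unit sphere, and we omit the target of function spaces.
We always write
\[
\a=1-s ,
\]
and all statements are meant for $\a$ small enough. Constants $C$ do not depend on $s$.

\subsection{Fractional operators}

As in \cite{BCM}, $H^{s,p}(\Rn)$ is the completion of $C_c^\infty(\Rn)$ under $\|u\|_p+\|D^su\|_p$.
The space $H^{s,p}_0(\O)$ is the closure of $C^\infty_c(\O)$ in it, and $H^{s,p}_g(\O)=g+H^{s,p}_0(\O)$.
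Likewise, $W^{1,p}_g(\O)=g+W^{1,p}_0(\O)$, a space of functions on $\Rn$.

We use two facts from \cite{BCM}.
First, by Proposition 2.7 and Theorem 3.2 there, if $1<m<\infty$ and $w\in W^{1,m}(\Rn)$, then
\begin{equation}\label{eq:loc}
\|D^sw\|_m\leq C\|w\|_{W^{1,m}}\qquad\text{and}\qquad D^sw\to Dw\ \text{ in } L^m \text{ as } s\nearrow1 .
\end{equation}
Second, by Theorem 2.9 and Proposition 4.1 there, for each $\bar s\in(0,1)$ and $s\geq\frac{1+\bar s}2$,
\begin{equation}\label{eq:poincare}
\|w\|_p+\|D^{\bar s}w\|_p\leq C\|D^sw\|_p,\qquad w\in H^{s,p}_0(\O).
\end{equation}
The space $H^{\bar s,p}_0(\O)$ embeds compactly in $L^p$, and it embeds in a H\"older space if $\bar sp>n$ \cite{ShS15,ShS18}.

The Riesz kernel and the fractional Laplacian of order $\a$ are
\[
I_\a(x)=\frac{|x|^{\a-n}}{\gamma(\a)},\qquad L_\a w(x)=\kappa(\a)\int\frac{w(x)-w(x+h)}{|h|^{n+\a}}\,dh ,
\]
where
\[
\gamma(\a)=\frac{\pi^{n/2}2^\a\Gamma(\frac\a2)}{\Gamma(\frac{n-\a}2)},\qquad
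\kappa(\a)=\frac{2^\a\Gamma(\frac{n+\a}2)}{\pi^{n/2}|\Gamma(-\frac\a2)|}.
\]
The functions $\frac{\sigma}{\a\gamma(\a)}$ and $\frac{\sigma\kappa(\a)}{\a}$ are smooth up to $\a=0$, where both equal $1$.
With the usual normalization of $c_{n,s}$, we have $D^su=D(I_\a*u)=I_\a*Du$ for $u\in C^\infty_c(\Rn)$ \cite[Th.\ 1.2]{ShS15}.

\begin{lem}\label{le:riesz}
Let $1<m<\infty$.
\begin{enumerate}[a)]
\item The map $f\mapsto I_\a*f$ is bounded, uniformly in $\a$, from $L^m$ to $L^m_\loc$ and from $L^m\cap L^\infty$ to $L^\infty$.
If $f_s\to f$ in $L^m$, then $I_\a*f_s\to f$ in $L^m_\loc$.
If $f\in L^m$ is bounded and uniformly continuous, then $I_\a*f\to f$ uniformly.
\item Let $f\in L^m$ vanish outside a closed set $Z$, and let $E=\{\dist(\cdot,Z)\geq d\}$ with $d>0$.
Then $I_\a*f$ is smooth outside $Z$ and, for all $k\in[1,\infty]$,
\[
\sup_E\big(|I_\a*f|+|D(I_\a*f)|\big)\leq C_d\,\a\|f\|_m,\qquad \|D(I_\a*f)\|_{L^k(E)}\leq C_d\,\a\|f\|_1 .
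\]
\item If $u\in H^{s,p}(\Rn)$, then $I_\a*u\in W^{1,p}_\loc$ and $D(I_\a*u)=D^su$.
If $u\in W^{1,p}(\Rn)$, then $D^su=I_\a*Du$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\a\leq\min\{\frac12,\frac n{2m}\}$.
On $B(0,d)^c$, the $L^{m'}$ norm of $I_\a$ and all the $L^k$ norms of $DI_\a$ are at most $C_d\a$.
Young's inequality gives b).
The integral of $I_\a$ over $B(0,d)$ is $\frac{\sigma d^\a}{\a\gamma(\a)}$, which tends to $1$ for every $d>0$.
Thus the restriction of $I_\a$ to $B(0,1)$ is an approximate identity, while the rest of the kernel has norm $O(\a)$ from $L^m$ to $L^\infty$.
This gives a).
Part c) follows from the smooth case by density, using a) and \eqref{eq:loc}.
\end{proof}

\begin{lem}\label{le:laplace}
Let $w\in W^{1,p}(\Rn)$ vanish outside $\O$.
Then $L_\a w\in H^{s,p}(\Rn)$ and $D^sL_\a w=Dw$.
Moreover,
\[
\|L_\a w-w\|_t\leq C\a\|w\|_{W^{1,p}}
\]
for $t\in[p,p^*)$, and also for $t=\infty$ if $p>n$.
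\end{lem}

\begin{proof}
The first assertion is \cite[Prop.\ 3.1\,(ii) and Th.\ 2.7]{KS}.
By Sobolev's inequality and interpolation, or by Morrey's inequality, there is $\beta>0$ such that $\|w(\cdot+h)-w\|_t\leq C|h|^\beta\|w\|_{W^{1,p}}$ for $|h|\leq1$.
Write
\[
L_\a w-w=\kappa(\a)\int_{|h|<1}\frac{w-w(\cdot+h)}{|h|^{n+\a}}\,dh+\Big(\frac{\sigma\kappa(\a)}\a-1\Big)w-\kappa(\a)\int_{|h|>1}\frac{w(\cdot+h)}{|h|^{n+\a}}\,dh .
\]
For $\a\leq\beta/2$ the first two terms satisfy the required bound.
The $L^t$ norm of the third is at most $C\a\|w\|_1$, because $|h|^{-n}\in L^t(B(0,1)^c)$.
\end{proof}

\subsection{The functionals}

Fix a matrix $A\in\Rnn$.
Let $W:\Rn\times\Rn\times\Rnn\to[0,\infty]$ be measurable in the first variable and continuous, as a map into $[0,\infty]$, in the other two.
We define
\begin{align*}
\I_s(u)&=\int W(x,u,A+D^su)\,dx,&& u\in H^{s,p}_g(\O),\\
\I(u)&=\int W(x,u,A+Du)\,dx,&& u\in W^{1,p}_g(\O),
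\end{align*}
and extend both by $\infty$ to the rest of $L^p(\Rn)$.
The choice $A=0$ gives the functionals of \cite{BCM}.
With $A=\Id$, the unknown is a displacement; this allows a homogeneous orientation-preserving material to fill the whole space.
We write $\tilde v(x)=Ax+v(x)$ for the deformation associated with $v$.

In the following assumptions, $c\geq1$, $t\in[p,p^*)$ and $0\leq a\in L^1(\Rn)$.
The points $x,x'$ lie outside a fixed null set.
\begin{itemize}
\item[(H1)] $W(x,y,F)\geq\frac1c|F|^p-a(x)$ for $x\in U$.
\item[(H2)] $W(x,y',F)\leq c\,\big(W(x,y,F)+a(x)+|y|^t+|y'|^t\big)$ for $x\in\O$.
\item[(H3)] There are a compact $K_0\subset\O$, $\delta\in(0,\infty]$ and $r\in(1,\infty)$ such that $g\in W^{1,r}(\Rn)$ and
\[
W(x,g(x),A+F)\leq a(x)+c\,(|F|^p+|F|^r)\qquad\text{for } x\notin K_0,\ |F-Dg(x)|<\delta .
\]
If $\delta<\infty$, we also require that $g$ be $C^1$ with $Dg$ uniformly continuous.
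\end{itemize}
When $\delta<\infty$, assumption (H3) restricts $W$ only near the values of $A+Dg$.
In that case $g$ and $Dg$ are bounded and uniformly continuous, since they belong to $L^p$.
From (H2) and (H3),
\begin{equation}\label{eq:tame}
W(x,y,A+F)\leq C\big(a(x)+|g(x)|^t+|y|^t+|F|^p+|F|^r\big)\quad\text{for } x\in\O\setminus K_0,\ |F-Dg(x)|<\delta .
\end{equation}

We shall also need one of four structural conditions.
Two of them involve the following inequality, for some $\rho>0$:
\begin{equation}\label{eq:S}
\begin{gathered}
W(x',y,GFH)\leq c\,\big(W(x,y,F)+a(x)+a(x')+|y|^t\big)\\
\text{whenever } |x-x'|+|G-\Id|+|H-\Id|<\rho .
\end{gathered}
\end{equation}
This is an integrated form of Ball's conditions in \cite{Ball02}.
It allows growth like any power of $|F|$ and of $1/\det F$.
We say that $\partial\O$ is continuous (Lipschitz) if near each boundary point $\O$ is, after a rotation, the strict subgraph of a continuous (Lipschitz) function.
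\begin{itemize}
\item[(B1)] $\partial\O$ is continuous, $\tilde g$ is a $C^1$ diffeomorphism of a neighbourhood of $\partial\O$ onto its image, and \eqref{eq:S} holds for $x,x'\in\O$.
\item[(B2)] $\partial\O$ is Lipschitz, $\delta=\infty$, and \eqref{eq:S} holds for $G=\Id$ and $x,x'\in\O\setminus K_0$.
\item[(B3)] $\overline\O\subset\lambda\O$ for all $\lambda>1$, $g$ coincides with a linear map in $U$, and $W$ is independent of $x\in U$.
\item[(B4)] $p>n$, $\delta=\infty$ and $r=p$.
\end{itemize}
Condition (B1) is meant for orientation-preserving energies.
Condition (B2) is meant for finite energies, such as $|F|^p+|\cof F|^q+|\det F|^2$, with data that may be rough or non-injective.
Condition (B3) places no restriction on the growth of $W$.
Condition (B4) is the setting of \cite{BCM}, with the upper bound removed in $K_0$.

By dominated convergence we mean the version in which the majorants converge in $L^1$.
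The required a.e.\ convergence is always obtained along subsequences.

\section{Exact localization of fractional gradients}\label{se:exact}

The following result improves the convergence $D^su\to Du$ in \eqref{eq:loc}.
After a small change of $u$ that preserves the complementary values, the two gradients agree on a prescribed compact set.

\begin{teo}\label{th:exact}
Let $u\in W^{1,p}(\Rn)$ be such that $u-g$ has compact support in $\O$, and let $K\subset\O$ be compact.
For $s$ close to $1$ there exists $u_s\in H^{s,p}_g(\O)$ such that:
\begin{enumerate}[a)]
\item $D^su_s=Du$ a.e.\ in $K$.
\item $\|u_s-u\|_t\leq C(1-s)$ for $t\in[p,p^*)$, and also for $t=\infty$ if $p>n$.
\item $\|D^su_s-Du\|_m\to0$ for every $m\in(1,\infty)$ with $g\in W^{1,m}(\Rn)$.
The same holds for $m=\infty$ if $Dg$ is uniformly continuous.
\end{enumerate}
\end{teo}

\begin{proof}
Choose $\theta,\zeta,\chi\in C^\infty_c(\O)$ such that $\theta=1$ near $K\cup\supp(u-g)$, $\zeta=1$ near $\supp\theta$, and $\chi=1$ near $Z:=\supp\zeta$.
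Put $g_0=(1-\zeta)g$, so that $u=g_0+\zeta u$.

\emph{Step 1: the cut-off error.}
For $w\in L^1(Z)$, extended by zero, define
\[
R_\a w(x)=-\kappa(\a)(1-\chi(x))\int_Z\frac{w(y)}{|x-y|^{n+\a}}\,dy .
\]
If $w$ is also in $W^{1,p}(\Rn)$, then $R_\a w=(1-\chi)L_\a w$.
For $x\in\supp(1-\chi)$ and $y\in Z$ we have $1+|x|\leq C|x-y|$.
Hence $R_\a w$ is smooth and
\[
|R_\a w(x)|+|DR_\a w(x)|\leq C\a\|w\|_1(1+|x|)^{-n}.
\]
By \eqref{eq:loc} and Lemma \ref{le:riesz}\,a), c),
\begin{equation}\label{eq:R}
\|R_\a w\|_{W^{1,m}}+\|D^sR_\a w\|_m\leq C_m\,\a\|w\|_1,\qquad 1<m\leq\infty .
\end{equation}
Both $R_\a w$ and $g_0$ vanish in a fixed neighbourhood of $\supp\theta$.
So Lemma \ref{le:riesz}\,b) gives
\begin{equation}\label{eq:small}
\|\theta\,(I_\a*R_\a w)\|_{C^1}\leq C\a^2\|w\|_1,\qquad \|\theta\,(I_\a*g_0)\|_{C^1}\leq C\a .
\end{equation}

\emph{Step 2: the corrector.}
By \eqref{eq:small}, the affine map
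\[
w\mapsto\zeta u+\theta\,\big(I_\a*(R_\a w-g_0)\big)
\]
is a contraction of $L^1(Z)$ for small $\a$, and its fixed point $w_s$ is bounded in $L^1$.
Therefore $w_s=\zeta u+f_s$, where
\begin{equation}\label{eq:f}
f_s=\theta\,\big(I_\a*(R_\a w_s-g_0)\big)\in C^\infty_c(\O),\qquad\|f_s\|_{C^1}\leq C\a .
\end{equation}
In particular, $w_s$ is bounded in $W^{1,p}(\Rn)$.
Define
\[
u_s=g_0+\chi L_\a w_s=g_0+L_\a w_s-R_\a w_s .
\]
By Lemma \ref{le:laplace} and \eqref{eq:R}, $u_s\in H^{s,p}(\Rn)$.
The function $u_s-g=\chi L_\a w_s-\zeta g$ has compact support in $\O$.
Mollifying it, we see that $u_s\in H^{s,p}_g(\O)$.

\emph{Step 3: conclusion.}
Since $D^sL_\a w_s=D(\zeta u)+Df_s$, we have
\begin{equation}\label{eq:error}
D^su_s-Du=(D^sg_0-Dg_0)+Df_s-D^sR_\a w_s .
\end{equation}
Near $K$ we have $\theta=1$ and $g_0=0$.
There, \eqref{eq:f} and Lemma \ref{le:riesz}\,c) give $Df_s=D^sR_\a w_s-D^sg_0$, so \eqref{eq:error} vanishes.
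This proves a).

Part b) follows from Lemma \ref{le:laplace} and \eqref{eq:f}, because $u_s-u=\chi(L_\a w_s-w_s)+f_s$.

For c), the last two terms of \eqref{eq:error} are $O(\a)$ in $L^m$, by \eqref{eq:R} and \eqref{eq:f}.
The first term tends to zero by \eqref{eq:loc} if $m<\infty$, and by Lemma \ref{le:riesz}\,a), c) if $m=\infty$.
\end{proof}

\begin{cor}\label{co:interior}
Assume (H2) and (H3).
Let $\I(u)<\infty$ and let $u-g$ have compact support in $\O$.
Then there exist $u_s\in H^{s,p}_g(\O)$ such that $u_s\to u$ and $D^su_s\to Du$ in $L^p$, and $\I_s(u_s)\to\I(u)$.
\end{cor}

\begin{proof}
Apply Theorem \ref{th:exact} with $K=K_0\cup\supp(u-g)$.
In $K$ we have $D^su_s=Du$, so (H2) gives
\[
W(x,u_s,A+D^su_s)\leq c\,\big(W(x,u,A+Du)+a+|u|^t+|u_s|^t\big).
\]
Outside $K$ we have $Du=Dg$ and, for $s$ close to $1$, $|D^su_s-Dg|<\delta$.
Hence we may use \eqref{eq:tame} in $\O\setminus K$ and (H3) in $\O^c$.
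All the resulting majorants converge in $L^1$, by parts b) and c) of the theorem.
Dominated convergence concludes the proof.
\end{proof}

\section{Approximation near the boundary}\label{se:boundary}

This section concerns only the local functional.
We show that the maps of Corollary \ref{co:interior} are dense in energy.
The first lemma is a version of the familiar device of domain shrinking; compare \cite[Lemma 3.1]{KV}.

\begin{lem}\label{le:push}
Let $\partial\O$ be continuous and let $N$ be an open neighbourhood of $\partial\O$.
For small $\e>0$ there are smooth diffeomorphisms $\Phi_\e$ of $\Rn$, equal to the identity outside a fixed compact subset of $N$, such that
\[
\|\Phi_\e-\id\|_{C^1}\leq C\e\qquad\text{and}\qquad\overline\O\subset\Phi_\e(\O).
\]
If $\partial\O$ is Lipschitz, then $\dist(\O,\Phi_\e(\O)^c)\geq c_0\e$ for some $c_0>0$.
\end{lem}

\begin{proof}
Cover $\partial\O$ by balls $B_1,\dots,B_k$ such that each concentric ball $3B_i$ lies in $N$ and, in $3B_i$, the set $\O$ is a subgraph in the direction of a unit vector $\nu_i$.
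Take $\eta_i\in C^\infty_c(3B_i)$ with $\eta_i\geq0$ and $\eta_i=1$ in $2B_i$.
Set
\[
\varphi_i(x)=x+\e\eta_i(x)\nu_i,\qquad \Phi_\e=\varphi_k\circ\dots\circ\varphi_1 .
\]
For small $\e$, each $\varphi_i$ is a diffeomorphism that maps $\O^c$ into $\O^c$.
Thus $\O\subset\varphi_i(\O)$, and so $\dist(\varphi_i(x),\O)\geq\frac12\dist(x,\O)$ for all $x$.

Let $x\in\O^c$.
If $x$ lies in no $B_i$, then $\dist(x,\O)$ is bounded below by a positive constant.
If $x\in B_i$, then $z=\varphi_{i-1}\circ\dots\circ\varphi_1(x)$ belongs to $\O^c\cap\frac32B_i$.
Hence $\varphi_i(z)=z+\e\nu_i$ lies strictly above the graph.
It is therefore at a positive distance from $\O$, which is at least a fixed multiple of $\e$ in the Lipschitz case.
In both cases the remaining maps reduce the distance to $\O$ by a factor of at most $2^k$.
\end{proof}

An inner variation alone does not restore the boundary values, and an additive correction need not preserve orientation.
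We therefore combine it with an outer variation.
In each of the cases (B1)--(B3) we choose maps $\Phi_\e,T_\e:\Rn\to\Rn$, an open set $O_\e$ and a function $\psi_\e\in C^\infty_c(\O,[0,1])$ such that
\[
\overline\O\subset O_\e\Subset\Phi_\e(\O)\subset U,\qquad \psi_\e=1\ \text{ in }\Phi_\e^{-1}(O_\e).
\]
\begin{itemize}
\item In case (B1), let $N\subset U\setminus K_0$ be a neighbourhood of $\partial\O$ on which $\tilde g$ is a diffeomorphism, and take $\Phi_\e$ from Lemma \ref{le:push}.
Put $T_\e=\tilde g\circ\Phi_\e^{-1}\circ\tilde g^{-1}$ in $\tilde g(N)$, and $T_\e=\id$ elsewhere.
\item In case (B2), take $\Phi_\e$ from Lemma \ref{le:push}, with $N\subset U\setminus K_0$, and $T_\e=\id$.
We take $O_\e=\{\dist(\cdot,\O)<c_0\e/2\}$, which allows us to choose $|D\psi_\e|\leq C/\e$.
\item In case (B3), put $\Phi_\e=(1+\e)\,\id$ and $T_\e=(1+\e)^{-1}\id$.
\end{itemize}
In all cases $\Phi_\e$ and $T_\e$ are $C^1$ and tend to the identity locally uniformly, and $D\Phi_\e,DT_\e\to\Id$ uniformly.
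In case (B1) this follows from the uniform continuity of $D\tilde g$ on compact subsets of $N$.

For $v\in W^{1,p}(\Rn)$ we define $S_\e v$ by
\[
\widetilde{S_\e v}=\psi_\e\,(T_\e\circ\tilde v\circ\Phi_\e)+(1-\psi_\e)\,\tilde g .
\]
Then $S_\e v-g$ is a $W^{1,p}$ function with compact support in $\O$, and $S_\e$ is continuous with respect to the $L^p$ norm.
If $v=g$ outside a set $O$, then $S_\e v=S_\e g$ outside $\Phi_\e^{-1}(O)$.
Finally,
\begin{equation}\label{eq:chain}
A+DS_\e v=G\,\big(A+(Dv)\circ\Phi_\e\big)\,H\quad\text{in }\Phi_\e^{-1}(O_\e),\qquad G=DT_\e(\tilde v\circ\Phi_\e),\quad H=D\Phi_\e .
\end{equation}
In case (B2) we have $G=\Id$, and also $H=\Id$ and $\Phi_\e=\id$ outside $N$.
In case (B3) we have $GFH=F$ for all $F$.

\begin{lem}\label{le:layer}
Assume (H2), (H3) and one of (B1)--(B3).
Let $E_\e=\O\setminus\Phi_\e^{-1}(\O)$.
Then $|E_\e|\to0$ and
\begin{equation}\label{eq:layer}
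\int_{E_\e}\Big(W(x,S_\e g,A+DS_\e g)+|S_\e g|^t+|DS_\e g|^p\Big)dx\to0 .
\end{equation}
Moreover, $S_\e u\to u$ in $W^{1,p}\cap L^t$ for every $u\in W^{1,p}_g(\O)$.
\end{lem}

\begin{proof}
Since $\Phi_\e^{-1}(\O)\subset\O$ and $D\Phi_\e\to\Id$, we have $|E_\e|\to0$.
Also $E_\e\cap K_0=\emptyset$ for small $\e$.

In cases (B1) and (B3) we have $T_\e\circ\tilde g\circ\Phi_\e=\tilde g$ in $E_\e$; in case (B1) this is because $E_\e\subset N$.
Thus $S_\e g=g$ in $E_\e$, and \eqref{eq:layer} follows from (H3).

In case (B2), put $\Phi_{\e,\lambda}=\id+\lambda(\Phi_\e-\id)$.
The bounds $|D\psi_\e|\leq C/\e$ and $|\Phi_\e-\id|\leq C\e$ give, in $\O$,
\begin{align*}
|S_\e g|&\leq C\big(1+|g|+|g|\circ\Phi_\e\big),\\
|DS_\e g|&\leq C\Big(1+|Dg|+|Dg|\circ\Phi_\e+\int_0^1|Dg|\circ\Phi_{\e,\lambda}\,d\lambda\Big).
\end{align*}
The maps $\Phi_{\e,\lambda}$ are uniformly bi-Lipschitz and $|E_\e|\to0$.
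Hence the $L^t(E_\e)$ norm of $S_\e g$ and the $L^p(E_\e)$ and $L^r(E_\e)$ norms of $DS_\e g$ tend to zero.
Now \eqref{eq:layer} follows from \eqref{eq:tame}, since $\delta=\infty$.

For the last claim, note that $S_\e u=u$ in $\O^c$ and $S_\e u=S_\e g$ in $E_\e$.
In $\Phi_\e^{-1}(\O)$ we use \eqref{eq:chain}, the bound $|T_\e(y)-y|\leq o(1)(1+|y|)$, and the fact that $f\circ\Phi_\e\to f$ in $L^m_\loc$ for every $f\in L^m_\loc$, $1\leq m<\infty$.
\end{proof}

\begin{prop}\label{pr:density}
Assume (H2), (H3) and one of (B1)--(B4).
If $\I(u)<\infty$, there exist $u^\e\in W^{1,p}(\Rn)$, with $u^\e-g$ compactly supported in $\O$, such that $u^\e\to u$ in $W^{1,p}$ and $\I(u^\e)\to\I(u)$.
\end{prop}

\begin{proof}
Let $e=W(\cdot,u,A+Du)$, which belongs to $L^1(\Rn)$.
In cases (B1)--(B3) take $u^\e=S_\e u$.
By Lemma \ref{le:layer}, only the energy in $\Phi_\e^{-1}(\O)$ remains to be studied.
There we first use (H2) to replace $u^\e$ with $u\circ\Phi_\e$, and then \eqref{eq:chain} and \eqref{eq:S}.
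This gives
\[
W(x,u^\e,A+Du^\e)\leq C\big(e\circ\Phi_\e+a+a\circ\Phi_\e+|u\circ\Phi_\e|^t+|u^\e|^t\big).
\]
Inequality \eqref{eq:S} is not needed in case (B3), nor outside $N$ in case (B2), by the remarks after \eqref{eq:chain}.
The right-hand side converges in $L^1(\O)$, so dominated convergence gives $\I(u^\e)\to\I(u)$.

In case (B4), take $w_\e\in C^\infty_c(\O)$ converging to $u-g$ in $W^{1,p}$, and $\psi\in C^\infty_c(\O)$ equal to $1$ near $K_0$.
Then $u^\e=g+\psi(u-g)+(1-\psi)w_\e$ converges to $u$ in $W^{1,p}$ and equals $u$ near $K_0$ and in $\O^c$.
In $\O\setminus K_0$ we apply \eqref{eq:tame} and dominated convergence.
\end{proof}

\section{Compactness}\label{se:compact}

The next result is a variant of \cite[Th.\ 4.2]{BCM} that needs a bound only in $U$.
This matters because a frame-indifferent density with $W(\Id)=0$ cannot be bounded below by a positive multiple of $|F-\Id|^p$.

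\begin{prop}\label{pr:compact}
Assume $p>n$ or one of (B1)--(B3).
Let $s_j\to1$ and let $u_j\in H^{s_j,p}_g(\O)$ be such that $D^{s_j}u_j$ is bounded in $L^p(U)$.
Put $v_j=I_{\a_j}*u_j$.
Then there exists $u\in W^{1,p}_g(\O)$ such that, for a subsequence:
\begin{enumerate}[a)]
\item $u_j\to u$ in $L^p(\Rn)$. If $p>n$, then $u_j-g$ is also bounded in a H\"older space.
\item $Dv_j=D^{s_j}u_j$, and $v_j\weakc u$ in $W^{1,p}(B)$ for every ball $B$.
\item Let $E$ be a measurable set at positive distance from $\O$, and let $g\in W^{1,m}(\Rn)$ with $1<m<\infty$.
Then $D^{s_j}u_j\to Dg$ in $L^m(E)$, and $v_j\to g$ in $L^m(E\cap B)$ for every ball $B$.
Both convergences are uniform in $E$ if $Dg$ is uniformly continuous.
\end{enumerate}
\end{prop}

\begin{proof}
Let $w_j=u_j-g$.
By \eqref{eq:loc}, $D^{s_j}w_j$ is bounded in $L^p(U)$.
By Lemma \ref{le:riesz}\,b), c) and \eqref{eq:poincare},
\[
\|D^{s_j}w_j\|_{L^p(U^c)}\leq C\a_j\|w_j\|_1\leq C\a_j\|D^{s_j}w_j\|_p .
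\]
For large $j$ this term can be absorbed, so $D^{s_j}w_j$ is bounded in $L^p(\Rn)$.
By \eqref{eq:poincare}, for each $\bar s<1$ the tail of the sequence $w_j$ is bounded in $H^{\bar s,p}_0(\O)$.
This gives a), with a limit $u$ equal to $g$ a.e.\ in $\O^c$.

By Lemma \ref{le:riesz}\,a), c), $v_j\to u$ in $L^p_\loc$, and $Dv_j=D^{s_j}u_j$ is bounded in $L^p$.
Hence $u\in W^{1,p}(\Rn)$ and b) holds.
For c), write $v_j=I_{\a_j}*g+I_{\a_j}*w_j$.
We apply \eqref{eq:loc} and Lemma \ref{le:riesz}\,a), c) to the first term, and Lemma \ref{le:riesz}\,b) to the second.

It remains to see that $u-g\in W^{1,p}_0(\O)$.
In cases (B1)--(B3), the functions $(u-g)\circ\Phi_\e$ have compact support in $\O$ and converge to $u-g$ in $W^{1,p}$.
If $p>n$, the $w_j$ are continuous, vanish everywhere in $\O^c$ and converge uniformly.
So $u-g$ is a continuous $W^{1,p}$ function vanishing in $\O^c$, and it belongs to $W^{1,p}_0(\O)$ by truncation.
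\end{proof}

\section{$\Gamma$-convergence}\label{se:Gamma}

All $\Gamma$-limits are taken in the strong topology of $L^p(\Rn)$.
We begin with the limsup inequality, which needs neither convexity nor coercivity.

\begin{prop}\label{pr:limsup}
Assume (H2), (H3) and one of (B1)--(B4).
If $\I(u)<\infty$, there exist $u_s\in H^{s,p}_g(\O)$ such that $u_s\to u$ and $D^su_s\to Du$ in $L^p$, and $\I_s(u_s)\to\I(u)$.
\end{prop}

\begin{proof}
By Proposition \ref{pr:density} and Corollary \ref{co:interior}, for each $k\in\mathbb N$ there are $s_k<1$ and a family $u^k_s\in H^{s,p}_g(\O)$ such that
\[
\|u^k_s-u\|_p+\|D^su^k_s-Du\|_p+|\I_s(u^k_s)-\I(u)|<\frac1k\qquad\text{for } s\in[s_k,1).
\]
We may assume that $s_k$ increases strictly to $1$.
Put $u_s=u^k_s$ for $s\in[s_k,s_{k+1})$.
\end{proof}

Let $\vec\mu(F)$ denote the list of all minors of $F$.
We say that $W$ is polyconvex in $U$ if $W(x,y,F)=\Psi(x,y,\vec\mu(F))$ for $x\in U$.
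Here $\Psi(x,y,\xi)\in\R\cup\{\infty\}$ is Lebesgue--Borel measurable, lower semicontinuous in $(y,\xi)$ and convex in $\xi$.
Replacing $\Psi$ by its positive part, we may assume $\Psi\geq0$.
The following is our main result.

\begin{teo}\label{th:poly}
Assume (H1)--(H3) and one of (B1)--(B4), and let $W$ be polyconvex in $U$.
If $p\leq n$, assume in addition that $p\geq n-1$ and
\begin{equation}\label{eq:coerc}
W(x,y,F)\geq\frac1c|\cof F|^{\frac n{n-1}}+h(|\det F|)-a(x),\qquad x\in U,
\end{equation}
for a Borel function $h\geq0$ with $h(\lambda)/\lambda\to\infty$ as $\lambda\to\infty$.
Then $\I_s$ $\Gamma$-converges to $\I$ as $s\nearrow1$.
More precisely:
\begin{enumerate}[i)]
\item If $s_j\to1$ and $\sup_j\I_{s_j}(u_j)<\infty$, then a subsequence of $u_j$ converges in $L^p$ to some $u\in W^{1,p}_g(\O)$.
\item If $s_j\to1$ and $u_j\to u$ in $L^p$, then $\I(u)\leq\liminf_j\I_{s_j}(u_j)$.
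\item For each $u\in L^p$ there exist $u_s\to u$ in $L^p$ with $\limsup_{s\nearrow1}\I_s(u_s)\leq\I(u)$.
\end{enumerate}
\end{teo}

\begin{proof}
Part i) follows from (H1) and Proposition \ref{pr:compact}.
Part iii) is Proposition \ref{pr:limsup} if $\I(u)<\infty$, and is trivial otherwise.

For ii), we may assume that $\I_{s_j}(u_j)$ has a finite limit and that the conclusions of Proposition \ref{pr:compact} hold.
Then $u\in W^{1,p}_g(\O)$ and $D\tilde v_j=A+D^{s_j}u_j$.
We claim that
\begin{equation}\label{eq:minors}
\vec\mu(D\tilde v_j)\weakc\vec\mu(D\tilde u)\quad\text{in } L^1(U).
\end{equation}
Minors of order $k\leq p$ are continuous in the sense of distributions under weak convergence in $W^{1,p}$ \cite[Th.\ 8.20]{Dac}.
If $k<p$ they are bounded in $L^{p/k}$, so they converge weakly.
This proves \eqref{eq:minors} for $p>n$.

Let $p\leq n$.
The same argument and \eqref{eq:coerc} give the claim for orders $k\leq n-1$, with $\cof D\tilde v_j\weakc\cof D\tilde u$ in $L^{\frac n{n-1}}(U)$.
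By \cite[Th.\ 3.2]{MQY}, every $w\in W^{1,p}$ with $p\geq n-1$ and $\cof Dw\in L^{\frac n{n-1}}$ satisfies
\[
n\det Dw=\diver\big((\cof Dw)^Tw\big)
\]
in the sense of distributions.
Since $p^*>n$, we have $\tilde v_j\to\tilde u$ in $L^n(U)$.
Hence $\det D\tilde v_j\to\det D\tilde u$ in the sense of distributions.
The determinants are equi-integrable by \eqref{eq:coerc}, so \eqref{eq:minors} follows.

A nonnegative integrand $\Psi$ as above defines a functional that is lower semicontinuous under strong $L^1$ convergence in $y$ and weak $L^1$ convergence in $\xi$ \cite[Th.\ 7.5]{FL}.
Therefore
\[
\int_UW(x,u,A+Du)\,dx\leq\liminf_j\int_UW(x,u_j,A+D^{s_j}u_j)\,dx .
\]
In $U^c$ we have $u_j=g=u$ and $D^{s_j}u_j\to Dg$ in $L^p$.
So the same inequality holds in $U^c$, by Fatou's lemma.
Adding the two proves ii).
\end{proof}

\begin{rem}
If $p>n$, the functions constructed in Sections \ref{se:exact} and \ref{se:boundary} are uniformly bounded.
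Hence (H2) and \eqref{eq:S} are needed only for $y,y'$ in bounded sets, with $c$ and $a$ depending on the bound.
Thus, after adding an integrable function of $x$ to $W$, case (B4) contains \cite[Th.\ 6.2]{BCM} for densities that are continuous in $(y,F)$.
Lower semicontinuity in $y$ suffices in \cite{BCM}, because there the recovery sequence is constant.
\end{rem}

We now drop polyconvexity and the restriction on $p$.
Let $\overline\I$ be the lower semicontinuous envelope of $\I$ in $L^p(\Rn)$.
We take $W$ independent of $y$; any term that is continuous in $L^p$, such as a dead load, can be added afterwards.
We strengthen \eqref{eq:S} as follows: for each $\eta>0$ there is $\rho>0$ such that
\begin{equation}\label{eq:S2}
W(x',GFH)\leq(1+\eta)W(x,F)+\eta\quad\text{whenever } |x-x'|+|G-\Id|+|H-\Id|<\rho .
\end{equation}

\begin{teo}\label{th:relax}
Let $1<p<\infty$.
Let $W=W(x,F)$ satisfy (H1), (H3) and one of (B1)--(B3).
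In case (B1) assume \eqref{eq:S2} for $x,x'\in U$.
In case (B2) assume it for $G=\Id$ and $x,x'\in U\setminus K_0$.
Then $\I_s$ $\Gamma$-converges to $\overline\I$ as $s\nearrow1$, and statement i) of Theorem \ref{th:poly} holds.
\end{teo}

\begin{proof}
Compactness is proved as before.
The upper $\Gamma$-limit is lower semicontinuous, and it is at most $\I$ by Proposition \ref{pr:limsup}.
Hence it is at most $\overline\I$.

For the liminf inequality, let $s_j\to1$, $u_j\to u$ in $L^p$ and $\I_{s_j}(u_j)\to\ell<\infty$.
We may assume the conclusions of Proposition \ref{pr:compact}.
The maps $v_j$ have the right gradients but not the right boundary values.
We correct them in two steps, with $\e>0$ small and fixed.

\emph{Step 1: cutting off outside $\overline\O$.}
Take $\chi\in C^\infty_c(O_\e)$ equal to $1$ in an open set $V\supset\overline\O$, and put $z_j=g+\chi(v_j-g)$.
Then $z_j=g$ outside $O_\e$, and $z_j\to u$ in $L^p(\Rn)$.
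In $V$ we have $Dz_j=D^{s_j}u_j$, while
\[
Dz_j-Dg=\chi\,(D^{s_j}u_j-Dg)+(v_j-g)\otimes D\chi .
\]
By Proposition \ref{pr:compact}\,c), both $Dz_j$ and $D^{s_j}u_j$ converge to $Dg$ in $L^p(V^c)\cap L^r(V^c)$, and uniformly in $V^c$ if $\delta<\infty$.
By (H3) and dominated convergence, their energies in $V^c$ have the same finite limit.
Therefore
\[
\int W(x,A+Dz_j)\,dx\to\ell .
\]

\emph{Step 2: shrinking.}
We estimate the energy of $S_\e z_j\in W^{1,p}_g(\O)$.
Below, $\eta_\e$ denotes quantities that are independent of $j$ and tend to zero with $\e$.
By \eqref{eq:chain}, \eqref{eq:S2} and a change of variables,
\[
\int_{\Phi_\e^{-1}(O_\e)}W(x,A+DS_\e z_j)\,dx\leq(1+\eta_\e)\int_{O_\e}W(x,A+Dz_j)\,dx+\eta_\e .
\]
As in Proposition \ref{pr:density}, \eqref{eq:S2} is not needed in case (B3), nor outside $N$ in case (B2).
The set $\O\setminus\Phi_\e^{-1}(O_\e)$ is contained in $E_\e$, and $S_\e z_j=S_\e g$ there.
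By \eqref{eq:layer}, its contribution is at most $\eta_\e$.
In $\O^c$ we have $S_\e z_j=g$.
Since $|O_\e\setminus\O|\leq|\Phi_\e(\O)|-|\O|\to0$, assumption (H3) gives
\[
\int_{\O^c}W(x,A+Dg)\,dx\leq\int_{O_\e^c}W(x,A+Dz_j)\,dx+\eta_\e .
\]
Adding the three contributions, we obtain $\limsup_j\I(S_\e z_j)\leq(1+\eta_\e)\ell+3\eta_\e$.
Since $S_\e z_j\to S_\e u$ in $L^p$, it follows that
\[
\overline\I(S_\e u)\leq(1+\eta_\e)\ell+3\eta_\e .
\]
Finally, $S_\e u\to u$ in $L^p$ by Lemma \ref{le:layer}.
Letting $\e\to0$ gives $\overline\I(u)\leq\ell$.
\end{proof}

We now specialize both theorems to homogeneous elastic materials.
Let $GL_+$ be the set of matrices with positive determinant.

\begin{cor}\label{co:elasticity}
Let $\partial\O$ be continuous and $A=\Id$.
Let $g\in C^1_c(\Rn)$ be such that $\id+g$ is an orientation-preserving diffeomorphism of $\Rn$.
Let $W:\Rnn\to[0,\infty]$ be continuous, finite and $C^1$ in $GL_+$, and infinite elsewhere.
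Assume that $W(F)\leq c|F-\Id|^2$ near $\Id$ and that, for $F\in GL_+$,
\[
W(F)\geq\frac1c|F|^p-c,\qquad |DW(F)F^T|+|F^TDW(F)|\leq c\,(W(F)+1).
\]
Then $\I_s$ $\Gamma$-converges to $\overline\I$.
If $W$ is polyconvex, and either $p>n$, or $p\geq n-1$ and \eqref{eq:coerc} holds, then the limit is $\I$.
\end{cor}

\begin{proof}
Assumptions (H1) and (H2) are clear.
The values of $\Id+Dg$ form a compact subset of $GL_+$, so (H3) holds with $r=2$ and $\delta$ small.
To check \eqref{eq:S2}, let $F\in GL_+$ and put
\[
G_\lambda=\Id+\lambda(G-\Id),\qquad H_\lambda=\Id+\lambda(H-\Id),\qquad F_\lambda=G_\lambda FH_\lambda .
\]
Then $\frac{d}{d\lambda}F_\lambda=(G-\Id)G_\lambda^{-1}F_\lambda+F_\lambda H_\lambda^{-1}(H-\Id)$.
Hence $|\frac{d}{d\lambda}\log(W(F_\lambda)+1)|\leq C\rho$, and $W(GFH)+1\leq e^{C\rho}(W(F)+1)$.
This gives \eqref{eq:S2}, and thus (B1).
We conclude by Theorems \ref{th:relax} and \ref{th:poly}.
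\end{proof}

The density \eqref{eq:MR} satisfies all these assumptions with $n=3$ and $p=2$.
It is nonnegative because $|F|^2\geq3(\det F)^{2/3}$, $|\cof F|^2\geq3(\det F)^{4/3}$ and $\lambda-1\geq\log\lambda$.
So its $\Gamma$-limit is $\I$.
For the neo-Hookean density, $a_2=0$, the corollary identifies the $\Gamma$-limit as $\overline\I$.

\section{Counterexamples}\label{se:examples}

The first example shows that the assumptions used for the liminf inequality in \cite[Prop.\ 6.1]{BCM} do not imply $\Gamma$-convergence, even for $p>n$.
In particular, some bound on $W$ near the datum is needed.

\begin{exa}[Incompressibility]
Let $p>n$, $A=\Id$ and $g=0$, and let $\O$ be a ball.
Let $W(F)=|F-\Id|^p$ if $\det F=1$, and $W(F)=\infty$ otherwise.
This density is polyconvex, coercive and lower semicontinuous, though not continuous.
We claim that if $u\neq0$, $\I(u)<\infty$ and $u_s\to u$ in $L^p$, then $\I_s(u_s)=\infty$ for all $s$ close to $1$.
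Such maps $u$ exist: take $\id+u$ to be the flow of a divergence-free field in $C^\infty_c(\O)$.

Let $w\in H^{s,p}_0(\O)$ satisfy $\det(\Id+D^sw)=1$ a.e.
For large $|x|$,
\[
D^sw(x)=\int w(y)\otimes DI_\a(x-y)\,dy=O(|x|^{\a-n-1}).
\]
Expanding the determinant gives $\tr D^sw=O(|D^sw|^2)=o(|x|^{\a-n-2})$.
On the other hand, by Taylor's formula,
\[
\tr D^sw(x)=\Big(\int w\,dy\Big)\cdot DI_\a(x)-\Big(\int w\otimes y\,dy\Big):D^2I_\a(x)+O(|x|^{\a-n-3}).
\]
We average over the sphere $|x|=R$.
The first term is odd, so its mean is zero.
The mean of $D^2I_\a$ is $\frac1n\Delta I_\a\,\Id$, a nonzero multiple of $R^{\a-n-2}\Id$.
Letting $R\to\infty$, we obtain $\int w\cdot y\,dy=0$.

Now $|y|^2\det F$ is a null Lagrangian, $u\in W^{1,p}_0(\O)$ with $p>n$, and $\det(\Id+Du)=1$.
Therefore $\int_\O|x+u|^2=\int_\O|x|^2$, that is, $2\int u\cdot x=-\int|u|^2<0$.
Thus $\int_\O u_s\cdot x\neq0$ for $s$ close to $1$, which proves the claim.
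\end{exa}

The second example shows that the structural conditions (B1)--(B4) cannot simply be omitted, even for a convex density and smooth data.

\begin{exa}[Locking]
Let $p>n$, $A=0$ and $\O=B(0,1)$.
Let $W(F)=|F|^p+\phi(F_{11})$, where
\[
\phi(\tau)=(1-\tau)^{-1/4}-1-\tfrac\tau4\quad\text{for }\tau<1,\qquad\phi(\tau)=\infty\quad\text{for }\tau\geq1 .
\]
Then $W$ is convex, nonnegative and continuous.
All the maps we define have only their first component nonzero.

Take $\eta\in C^\infty_c((0,2))$ equal to $1$ in $[\frac12,\frac32]$ and nonincreasing in $[\frac12,\infty)$.
Take a nonzero $b\geq0$ in $C^\infty_c(\{1<|x|<2,\ x_1>0\})$ with $|Db|\leq\frac12$.
For an integer $M$ to be chosen, put
\[
g^1(x)=\eta(|x|)\frac{x_1^3}{|x|^3}+b_M(x),\qquad b_M(x)=\sum_{k=1}^M4^kb(4^{-k}x).
\]
The summands have disjoint supports.
For $|x|\geq\frac12$, the derivative $\partial_1$ of the first one is at most $\frac3{4|x|}$.
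Hence $\partial_1g^1\leq\frac78$ for $|x|\geq\frac67$, and (H1)--(H3) hold with $\delta=\frac1{16}$ and $r=2$.

Write $x=(x_1,x')$.
Let $u=g$ in $\O^c$ and $u^1=x_1(1-|x'|^2)$ in $\O$.
Both expressions equal $x_1^3$ on $\partial\O$, and $|x'|^{-1/2}$ is integrable in $\O$.
So $\I(u)<\infty$.
We claim that, for $M$ large, there are no $s_j\to1$ and $u_j\to u$ with $\sup_j\I_{s_j}(u_j)<\infty$.

Suppose there were.
The continuous function $v_j=I_{\a_j}*u^1_j$ satisfies $\partial_1v_j<1$ a.e., so
\begin{equation}\label{eq:lock}
v_j(e_1)-v_j(-e_1)\leq2 .
\end{equation}
Let $f_j=u_j^1-b_M$ and $f=u^1-b_M$, and note that $f$ does not depend on $M$.
The $f_j$ are supported in $B(0,2)$ and satisfy $f_j(\pm e_1)=\pm1$.
By Proposition \ref{pr:compact}, along a subsequence they are bounded in a H\"older space and converge uniformly to $f$.
For $x=\pm e_1$,
\[
I_{\a_j}*f_j(x)=\frac{\sigma3^{\a_j}}{\a_j\gamma(\a_j)}f_j(x)+\frac1{\gamma(\a_j)}\int_{|h|<3}\frac{f_j(x+h)-f_j(x)}{|h|^{n-\a_j}}\,dh .
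\]
Hence $\a_j^{-1}\big(I_{\a_j}*f_j(x)-f_j(x)\big)$ converges to a finite number that depends only on $f$ and $x$.
Adding the contribution of $b_M$, we find a constant $\Lambda$, independent of $M$, such that
\[
\frac{v_j(e_1)-v_j(-e_1)-2}{\a_j}\to\Lambda+\frac1\sigma\sum_{k=1}^M\int4^kb(z)\Big(|z-4^{-k}e_1|^{-n}-|z+4^{-k}e_1|^{-n}\Big)dz .
\]
As $k\to\infty$, the terms of the sum tend to $2n\int b(z)z_1|z|^{-n-2}dz>0$.
So the limit is positive for $M$ large, contradicting \eqref{eq:lock}.
\end{exa}

The third example shows that the datum in Corollary \ref{co:elasticity} cannot be merely Lipschitz, even if $\Id+Dg$ stays in a compact subset of $GL_+$.

\begin{exa}[Lipschitz datum]
Let $W$, $A$ and $\O$ be as in Corollary \ref{co:elasticity}, with $0\notin\overline\O$.
Let $\nu$ be the image of the measure $e^{-\lambda}d\lambda$ on $(0,\infty)$ under the logarithm.
Since $\nu((-\infty,0))>\frac12$, there is a compact interval $J\subset(-\infty,0)$ with $\nu(J)=\frac12$.
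Let $P_*=\diag(-\frac13,-3,1,\dots,1)\in GL_+$, so that $\det\frac12(\Id+P_*)<0$.

Fix a smooth path from $\Id$ to $P_*$ in $GL_+$.
Let $Q$ be a smooth $T$-periodic function with values on this path, equal to $P_*$ in $J$ and to $\Id$ outside $J'+T\mathbb Z$.
Here $J'\subset(-\infty,0)$ is a compact interval slightly larger than $J$.
If $J'$ is close to $J$ and $T$ is large, then $Q=\Id$ near $0$ and $\bar Q:=\int Q\,d\nu$ has negative determinant.

For a large integer $k$, put $P(\tau)=Q(\log\tau)$ if $\tau\geq e^{kT}$, and $P(\tau)=\Id$ otherwise.
Define
\[
g(x)=\big(P(\tau)-\Id\big)x,\qquad\tau=\log\frac1{|x|} .
\]
Then $\Id+Dg=P(\tau)-|x|^{-2}P'(\tau)\,x\otimes x$ and $|P'(\tau)|\leq C/\max\{\tau,e^{kT}\}$.
So, for $k$ large, $g$ is Lipschitz and supported in a small ball away from $\overline\O$, and $\Id+Dg$ stays in a compact subset of $GL_+$.
In particular, $\I(g)<\infty$.

The function $D^sg=I_\a*Dg$ is continuous.
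In polar coordinates, with $\lambda=\a\tau$,
\[
D^sg(0)=\frac\sigma{\a\gamma(\a)}\int_0^\infty\Big(P(\lambda/\a)-\Id-\frac1nP'(\lambda/\a)\Big)e^{-\lambda}\,d\lambda .
\]
Take $\a_j=e^{-jT}$.
For each $\lambda>0$ we have $P(\lambda/\a_j)=Q(\log\lambda)$ when $j$ is large, so $\Id+D^{s_j}g(0)\to\bar Q$.
Let $u_j\in H^{s_j,p}_g(\O)$ be bounded in $L^p$.
By Lemma \ref{le:riesz}\,b), $D^{s_j}(u_j-g)\to0$ uniformly near the origin.
Hence, for large $j$, $\det(\Id+D^{s_j}u_j)<0$ in some ball, and $\I_{s_j}(u_j)=\infty$.
Thus no map of finite energy has a recovery sequence.
\end{exa}

The last example shows that the exponent $\frac n{n-1}$ in \eqref{eq:coerc} cannot be lowered when $p<n$.
It transfers the cavitation argument of Ball and Murat \cite{BM} to the fractional setting.

\begin{exa}[Cavitation]
Let $1<p<n$, $1<q<\frac n{n-1}$ and $A=0$.
Let $g\in C^\infty_c(\Rn)$ satisfy $g(x)=2x$ in $U$, and let
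\[
W(x,F)=|F|^p+|\cof F|^q+(\det F)^2+\lambda\,\mathbf 1_U(x)(\det F-1)^2 .
\]
Then (H1)--(H3) hold with $\delta=1$ and $r=(n-1)q$.
The map $z(x)=(|x|^n+2^n-1)^{1/n}\frac x{|x|}$ equals $2x$ on the unit sphere.
In the unit ball it satisfies $\det Dz=1$, $|Dz|\leq C|x|^{-1}$ and $|\cof Dz|\leq C|x|^{1-n}$.
Its mean energy $m$ in that ball is therefore finite and independent of $\lambda$.
Take $\lambda=m+1$, so that $W(x,2\,\Id)\geq m+1$ in $U$.

For each $k$, choose finitely many disjoint closed balls in $\O$, of radii less than $\frac1k$, that cover at least half of its measure.
In each of them, replace $g$ with the rescaled copy of $z$ that has the same boundary values.
The resulting maps $u^k$ converge to $g$ in $L^p$ and satisfy $\I(u^k)\leq\I(g)-\frac12|\O|$.
By Corollary \ref{co:interior} and a diagonal argument, there exist $u_s\to g$ with
\[
\limsup_{s\nearrow1}\I_s(u_s)\leq\I(g)-\tfrac12|\O| .
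\]
So the liminf inequality fails.

If $n-1\leq p<n$ and $\frac{p^*}{p^*-1}<q<\frac n{n-1}$, this density satisfies the hypotheses of \cite[Prop.\ 6.1]{BCM}.
That proposition must therefore be restricted to $q\geq\frac n{n-1}$ when $p<n$.
Below this value the pointwise and distributional determinants may differ.
The case $p>n$, and hence \cite[Th.\ 6.2]{BCM}, is not affected.
\end{exa}

\begin{thebibliography}{99}

\bibitem{Ball77} J.~M. Ball, Convexity conditions and existence theorems in nonlinear elasticity, \emph{Arch. Rational Mech. Anal.} 63 (1977), 337--403.

\bibitem{Ball02} J.~M. Ball, Some open problems in elasticity, in \emph{Geometry, Mechanics, and Dynamics}, Springer, 2002, 3--59.

\bibitem{BM} J.~M. Ball, F. Murat, $W^{1,p}$-quasiconvexity and variational problems for multiple integrals, \emph{J. Funct. Anal.} 58 (1984), 225--253.

\bibitem{BCM20} J.~C. Bellido, J. Cueto, C. Mora-Corral, Fractional Piola identity and polyconvexity in fractional spaces, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 37 (2020), 955--981.

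\bibitem{BCM} J.~C. Bellido, J. Cueto, C. Mora-Corral, $\Gamma$-convergence of polyconvex functionals involving $s$-fractional gradients to their local counterparts, \emph{Calc. Var. Partial Differential Equations} 60 (2021). Statements are quoted from arXiv:2005.10753.

\bibitem{BCM24} J.~C. Bellido, J. Cueto, C. Mora-Corral, Minimizers of nonlocal polyconvex energies in nonlocal hyperelasticity, arXiv:2211.02640.

\bibitem{BCCMP} G.~C. Brusca, M. Caponi, A. Carbotti, A. Maione, F. Paronetto, $H$-convergence and $\Gamma$-convergence in the Riesz fractional setting: the nonlinear case, arXiv:2607.06725.

\bibitem{CS} G.~E. Comi, G. Stefani, A distributional approach to fractional Sobolev spaces and fractional variation: existence of blow-up, \emph{J. Funct. Anal.} 277 (2019), 3373--3435.

\bibitem{CKS23} J. Cueto, C. Kreisbeck, H. Sch\"onberger, A variational theory for integral functionals involving finite-horizon fractional gradients, \emph{Fract. Calc. Appl. Anal.} 26 (2023), 2001--2056.

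\bibitem{CKS25} J. Cueto, C. Kreisbeck, H. Sch\"onberger, $\Gamma$-convergence involving nonlocal gradients with varying horizon: recovery of local and fractional models, \emph{Nonlinear Anal. Real World Appl.} (2025).

\bibitem{Dac} B. Dacorogna, \emph{Direct Methods in the Calculus of Variations}, 2nd ed., Springer, 2008.

\bibitem{Doh} E. D\"ohrer, A Lusin theorem for nonlocal gradients, arXiv:2607.25621.

\bibitem{FL} I. Fonseca, G. Leoni, \emph{Modern Methods in the Calculus of Variations: $L^p$ Spaces}, Springer, 2007.

\bibitem{KMS} C. Kreisbeck, C. Mora-Corral, F. Seifert, Linearization in nonlocal elasticity via Gamma-convergence, arXiv:2610.23114.

\bibitem{KS} C. Kreisbeck, H. Sch\"onberger, Quasiconvexity in the fractional calculus of variations: characterization of lower semicontinuity and relaxation, \emph{Nonlinear Anal.} 215 (2022), 112625.

\bibitem{KV} S. Kr\"omer, J. Valdman, Surface penalization of self-interpenetration in linear and nonlinear elasticity, arXiv:2302.06268.

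\bibitem{MQY} S. M\"uller, T. Qi, B.~S. Yan, On a new class of elastic deformations not allowing for cavitation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 11 (1994), 217--243.

\bibitem{ShS15} T.-T. Shieh, D.~E. Spector, On a new class of fractional partial differential equations, \emph{Adv. Calc. Var.} 8 (2015), 321--336.

\bibitem{ShS18} T.-T. Shieh, D.~E. Spector, On a new class of fractional partial differential equations II, \emph{Adv. Calc. Var.} 11 (2018), 289--307.

\bibitem{Sil} M. \v{S}ilhav\'y, Fractional vector analysis based on invariance requirements (critique of coordinate approaches), \emph{Contin. Mech. Thermodyn.} 32 (2020), 207--228.

\end{thebibliography}

\end{document}
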